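\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{rmk}{Remark}
\newdefinition{ass}{Assumption}
\newproof{pf}{Proof}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\R{\mathbb{R}}
\def\Rs{\mathbb{R}^{3\times3}_{\mathrm{sym}}}
\def\bu{\bm{u}}
\def\bv{\bm{v}}
\def\bw{\bm{w}}
\def\bb{\bm{b}}
\def\bg{\bm{g}}
\def\bH{\bm{H}}
\def\bU{\bm{U}}
\def\BA{\mathsf{A}}
\def\BB{\mathsf{B}}
\def\BD{\mathsf{D}}
\def\BF{\mathsf{F}}
\def\BG{\mathsf{G}}
\def\BS{\mathsf{S}}
\def\BT{\mathsf{T}}
\def\Scr{\mathcal{S}}

\begin{document}

\begin{frontmatter}

\title{Entropy Equality for Heat Conducting Incompressible Fluids\\ in Three Dimensions}
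\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three-dimensional flows of heat-conducting incompressible fluids whose stress depends on the temperature and has power-law index $r$. So far, the balance of entropy has been obtained as an equality only for $r\ge 11/5$, where the kinetic energy equality is available. We prove that for $9/5<r<11/5$ every weak solution that obeys the entropy inequality and conserves total energy, globally and locally, satisfies the entropy equality. This holds in the interior and, if $r\ge2$, up to a no-slip Lipschitz boundary. We also construct such solutions for arbitrarily large data. In particular, the Navier--Stokes--Fourier system with temperature-dependent coefficients has global weak solutions for which the balances of momentum, energy and entropy are all equations. We do not rule out anomalous dissipation. We show that it is concentrated on a set of zero parabolic capacity, where it produces no entropy.
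\end{abstract}

\end{frontmatter}

\section{Introduction and problem formulation}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $T\in(0,\infty)$. We write $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\overline\Omega$. The velocity $\bu$, pressure $p$, stress $\BS$ and temperature $\theta$ of an incompressible fluid with unit density and unit heat capacity are governed by
\begin{subequations}\label{eq:PDE}
\begin{align}
\partial_t\bu+\diver(\bu\otimes\bu-\BS)+\nabla p&=\diver\BF,\qquad \diver\bu=0,\label{eq:mom}\\
\partial_t\theta+\diver\big(\theta\bu-\kappa(\theta)\nabla\theta\big)&=\BS:\BD\bu,\label{eq:temp}\\
\BS&=\Scr(\BD\bu,\theta).\label{eq:law}
\end{align}
\end{subequations}
Here $\BD\bu$ is the symmetric gradient and $\diver\BF$ is a given body force. We prescribe initial values $\bu_0,\theta_0$, and on $\partial\Omega$ we impose $\bu=\bm0$ and $\kappa(\theta)\nabla\theta\cdot\bm n=0$. The conductivity $\kappa$ lies between two positive constants. The law $\Scr$ is monotone in $\BD\bu$ and grows like $|\BD\bu|^{r-1}$ (see Assumption~\ref{as:law}). The Navier--Stokes--Fourier system, $\BS=2\nu(\theta)\BD\bu$, has $r=2$.

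For smooth solutions, \eqref{eq:temp} is equivalent to the conservation of the total energy $\frac12|\bu|^2+\theta$. It is also equivalent to the following balance for the entropy $s=\log\theta$:
\begin{equation}\label{eq:entropy}
\partial_ts+\diver\big(s\bu-\kappa(\theta)\nabla s\big)=\kappa(\theta)|\nabla s|^2+\frac{\BS:\BD\bu}{\theta}.
\end{equation}
If $r\ge11/5$, the momentum equation can be tested with $\bu$, and \eqref{eq:temp} holds for weak solutions as well \cite{Con00}. For smaller $r$, kinetic energy may be lost at a rate exceeding $\BS:\BD\bu$. This \emph{anomalous dissipation} \cite{DR} appears as a defect measure on the right of \eqref{eq:temp} \cite{Nau}. It has not been excluded for general weak solutions even in the Newtonian case; see \cite{CDG,MT} for recent work on isothermal fluids.

The existence theory for $r<11/5$ therefore expresses the second law by an inequality. Feireisl and M\'alek \cite{FM} and Bul\'i\v cek, Feireisl and M\'alek \cite{BFM} combined it with the local conservation of total energy, and this was extended to all $r>9/5$ in \cite{BMR}. Gazca-Orozco and Patel \cite{GP} combined \eqref{eq:entropy}, with ``$\ge$'' in place of ``$=$'', with a global energy inequality. This allowed them to treat no-slip walls in Lipschitz domains and to prove weak-strong uniqueness. The equality \eqref{eq:entropy} was obtained by Abbatiello, Bul\'i\v cek and Kaplick\'y \cite{ABK22} for $r\ge11/5$, with a prescribed boundary temperature. Their recent work \cite{ABK26} below that exponent relies on a new notion of solution.

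We show that the entropy equality does not require the kinetic energy equality. Throughout the paper,
\[
\tfrac95<r<\tfrac{11}5,\quad \bu_0\in L^2_{\diver}(\Omega),\quad \theta_0\in L^1(\Omega),\quad \theta_0\ge c_*>0,\quad \BF\in L^{r'}(Q;\Rs),
\]
and we abbreviate $\BT=\BS+\BF$ and $\kappa=\kappa(\theta)$. The first definition is that of \cite{GP}, with the lower bound on $\theta$ included.

\begin{definition}\label{def:diss}
A triple $(\BS,\bu,\theta)$ is a \emph{dissipative weak solution} of \eqref{eq:PDE} if
\begin{gather*}
\BS\in L^{r'}(Q;\Rs),\qquad \bu\in C_w([0,T];L^2_{\diver}(\Omega))\cap L^r(0,T;W^{1,r}_{0,\diver}(\Omega)),\\
\theta\in L^\infty(0,T;L^1(\Omega))\cap L^{q_1}(0,T;W^{1,q_1}(\Omega))\cap L^{q_2}(Q)\quad\text{for all }q_1<\tfrac54,\ q_2<\tfrac53,\\
\theta\ge c_*,\qquad s=\log\theta\in L^2(0,T;W^{1,2}(\Omega)),
\end{gather*}
if \eqref{eq:law} holds a.e., and if the following relations are satisfied.
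\begin{itemize}
\item We have $\bu(0)=\bu_0$ and, for all $\bw\in C^\infty_{0,\diver}(\Omega)$,
\begin{equation}\label{eq:wmom}
\frac{d}{dt}\int_\Omega\bu\cdot\bw=\int_\Omega(\bu\otimes\bu-\BT):\nabla\bw\quad\text{in }\mathcal D'(0,T).
\end{equation}
\item For all non-negative $\psi\in C_c^\infty([0,T)\times\overline\Omega)$,
\begin{multline}\label{eq:went}
\int_Q\big[-s(\partial_t\psi+\bu\cdot\nabla\psi)+\kappa\nabla s\cdot\nabla\psi\big]-\int_\Omega\psi(0)\log\theta_0\\
\ge\int_Q\Big(\kappa|\nabla s|^2+\frac{\BS:\BD\bu}\theta\Big)\psi.
\end{multline}
\item For a.e. $t\in(0,T)$,
\begin{equation}\label{eq:wen}
\int_\Omega\Big(\frac{|\bu(t)|^2}2+\theta(t)\Big)\le\int_\Omega\Big(\frac{|\bu_0|^2}2+\theta_0\Big)-\int_0^t\!\!\int_\Omega\BF:\nabla\bu.
\end{equation}
\end{itemize}
\end{definition}

This definition does not say where lost kinetic energy reappears as heat. We therefore add the local conservation of energy. An integrable pressure is not available near a no-slip wall, so we allow a correction $\bH$ of the velocity. It plays the role of the gradient of Wolf's harmonic pressure \cite{Wolf}.

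\begin{definition}\label{def:cons}
A dissipative weak solution is \emph{conservative} if \eqref{eq:wen} is an equality and the following holds. For every ball $B\Subset\Omega$ there are $p\in L^{3/2}((0,T)\times B)$ and a divergence-free $\bH\in L^\infty(0,T;W^{1,\infty}(B))$ such that $\bv=\bu+\bH$ satisfies, in $\mathcal D'((0,T)\times B)$,
\begin{gather}
\partial_t\bv+\diver(\bu\otimes\bu-\BT)+\nabla p=\bm0,\label{eq:lmom}\\
\begin{split}
\partial_t\Big(\frac{|\bv|^2}2+\theta\Big)+\diver\Big[\Big(\frac{|\bv|^2}2&+\theta\Big)\bu+p\bv-\BT\bv-\kappa\nabla\theta\Big]\\
&=(\bu\cdot\nabla)\bH\cdot\bv-\BT:\nabla\bH-\BF:\nabla\bu.
\end{split}\label{eq:len}
\end{gather}
\end{definition}

For $\bH=\bm0$, \eqref{eq:len} is the total energy equation of \cite{BFM,BMR}. The restriction $r>9/5$ is the same as in \cite{BMR}; it makes the flux $|\bu|^2\bu$ compact in $L^1$. Our results are the following.
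\begin{itemize}
\item Conservative weak solutions exist for all data (Theorem~\ref{thm:exist}).
\item \emph{Every} conservative weak solution satisfies the entropy equality \eqref{eq:entropy} in $Q$. If $r\ge2$, then \eqref{eq:went} is an equality up to the boundary (Theorem~\ref{thm:main}).
\end{itemize}
Thus, for $r\ge2$, both inequalities in the existence theorem of \cite{GP} can be replaced by equalities. This includes the three-dimensional Navier--Stokes--Fourier system.

The reason is that anomalous dissipation is released only at infinite temperature, where heat carries no entropy. In Section~\ref{sec:polar} we prove that the defect in the kinetic energy balance is concentrated on a set of zero parabolic capacity. For constant viscosity, the interior statement follows from the partial regularity theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}; see \cite{Con09} for partial regularity with heat conduction. We have no regularity theory for the laws considered here, and our argument uses no property of the stress other than $\BS\in L^{r'}$. Section~\ref{sec:exist} contains the existence proof. In Section~\ref{sec:entropy} we show that the defect in the entropy balance is dominated by the energy defect and cannot charge a set of zero capacity.

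Several ideas are borrowed. The size of energy defects was estimated by testing the local energy balance in \cite{LS,DDI}. Stopping times for cylinders whose shape depends on a level are used in \cite{KL}. The exponent $1/2$ for exceptional times goes back to Leray and Scheffer \cite{Sch}. The principle that a source on a set of zero capacity acts only where the solution is infinite comes from the theory of renormalised solutions with measure data \cite{DMOP,Pet}.

\section{The energy defect is a polar measure}\label{sec:polar}

We use standard notation for function spaces, and $L^2_{\diver}(\Omega)$ is the closure of $C^\infty_{0,\diver}(\Omega)$ in $L^2$. The divergence of a matrix acts on rows, so that $\diver(\bv\otimes\bu)=(\bu\cdot\nabla)\bv$ if $\diver\bu=0$. We write $\Delta^{-1}$ for convolution with the fundamental solution of the Laplacian on $\R^3$. We put $q=5r/3$ and note that $r'<3<q$. The inequalities of H\"older and Sobolev give
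\begin{equation}\label{eq:GN}
\|\bw\|_{L^q}\le C\|\bw\|_{L^\infty_tL^2_x}^{2/5}\|\bw\|_{L^r_tW^{1,r}_x}^{3/5}.
\end{equation}

\begin{definition}\label{def:polar}
A finite non-negative measure $\mu$ on $\Sigma$ is \emph{polar} if for every $\varepsilon>0$ there is a Lipschitz function $\psi\colon\Sigma\to[0,1]$ with compact support such that
\begin{equation}\label{eq:polar}
\int_\Sigma(1-\psi)\,d\mu+\int_Q\big(\psi+|\partial_t\psi|+|\nabla\psi|^2\big)\le\varepsilon.
\end{equation}
\end{definition}

A polar measure is singular with respect to Lebesgue measure. The second integral in \eqref{eq:polar} is subadditive under taking maxima. Hence a finite measure is polar if it is concentrated on countably many Borel sets and its restriction to each of them is polar.

The first result of this section is purely mechanical.

\begin{prop}\label{prop:int}
Let $\bu\in L^\infty(0,T;L^2(\Omega))\cap L^r(0,T;W^{1,r}(\Omega))$ be divergence free, let $\BT\in L^{r'}(Q;\Rs)$, and let $\mu$ be a finite non-negative measure on $Q$. Suppose that for every ball $B\Subset\Omega$ there are $p$ and $\bH$, in the classes of Definition~\ref{def:cons}, such that $\bv=\bu+\bH$ satisfies \eqref{eq:lmom} and
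\begin{equation}\label{eq:lkin}
\partial_t\frac{|\bv|^2}2+\diver\Big(\frac{|\bv|^2}2\bu+p\bv-\BT\bv\Big)+\BT:\nabla\bv+\mu=(\bu\cdot\nabla)\bH\cdot\bv
\end{equation}
in $\mathcal D'((0,T)\times B)$. Then $\mu$ is polar.
\end{prop}

The proof rests on a local estimate in which the transporting field is treated as a given coefficient. Consider the system
\begin{subequations}\label{eq:sys}
\begin{gather}
\partial_t\bv+\diver(\bv\otimes\bu)+\nabla\pi=\diver\BG+\bg,\label{eq:sys1}\\
\diver\bv=\diver\bu=0,\qquad\diver\diver\BG=0,\\
\partial_t\frac{|\bv|^2}2+\diver\Big(\frac{|\bv|^2}2\bu+\pi\bv-\BG\bv\Big)+\BG:\nabla\bv+\mu=\bg\cdot\bv.\label{eq:sys3}
\end{gather}
\end{subequations}
Here $\bv\in L^\infty_tL^2_x\cap L^r_tW^{1,r}_x$, $\bu\in L^3$, $\pi,\bg\in L^{3/2}$, $\nabla\pi\in L^1$, the tensor $\BG\in L^{r'}$ is symmetric, and $\mu\ge0$. Let $\bU$ be a divergence-free field that is linear in $x$, or an absolutely continuous function of $t$ alone, and let $\BG_0$ be a constant symmetric matrix. Multiplying \eqref{eq:sys1} by $\bU$ and subtracting the result from \eqref{eq:sys3}, we see that the identities \eqref{eq:sys} are invariant under
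\begin{equation}\label{eq:inv}
(\bv,\BG,\bg)\mapsto\big(\bv-\bU,\ \BG-\BG_0,\ \bg-\partial_t\bU-(\bu\cdot\nabla)\bU\big).
\end{equation}
For $\lambda,\rho>0$ and $z_0=(t_0,x_0)$ we set
\[
Q^\lambda_\rho(z_0)=(t_0-\lambda^{2-r}\rho^2,t_0+\lambda^{2-r}\rho^2)\times B_\rho(x_0).
\]
For fixed $\lambda$ these cylinders are the balls of a metric, and $|Q_\rho^\lambda|=\frac{8\pi}3\lambda^{2-r}\rho^5$.

\begin{lem}\label{lem:cacc}
Let \eqref{eq:sys} hold in $Q^\lambda_{2\rho}=Q^\lambda_{2\rho}(z_0)$, and write $[f]_m=\big(|Q^\lambda_{2\rho}|^{-1}\int_{Q^\lambda_{2\rho}}|f|^m\big)^{1/m}$. If
\[
\varepsilon:=\lambda^{-1}[\nabla\bv]_r+\lambda^{1-r}[\BG]_{r'}+\rho\lambda^{2-r}[\bu]_3+\rho\lambda^{1-r}\big([\nabla\pi]_1+[\bg]_{3/2}\big)\le1,
\]
then $\mu(Q^\lambda_\rho)\le C\varepsilon\lambda^r|Q^\lambda_\rho|$, where $C$ depends only on $r$.
\end{lem}

\begin{pf}
Compose all functions with $(t,x)\mapsto(t_0+\lambda^{2-r}\rho^2t,\,x_0+\rho x)$ and pass to
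\[
(\lambda\rho)^{-1}\bv,\quad\rho\lambda^{2-r}\bu,\quad\lambda^{1-r}\BG,\quad\lambda^{1-r}\pi,\quad\rho\lambda^{1-r}\bg,\quad\lambda^{-r}\mu,
\]
where $\mu$ is transformed as a density. This preserves \eqref{eq:sys} and $\varepsilon$, so we may assume $\lambda=\rho=1$ and $z_0=0$. For $1\le a\le2$ put $Q_a=Q_a^1(0)$ and
\[
E(a)=\esssup_{|t|<a^2}\int_{B_a}|\bv-(\bv)_{B_a}|^2,
\]
where $(\cdot)_{B_a}$ is the spatial mean. The function $E$ is bounded on $[1,2]$.

Let $1\le a<b\le2$. Choose cut-off functions $\phi\in C_c^\infty(B_{(a+b)/2})$ and $\eta\in C_c^\infty(-b^2,b^2)$ that equal $1$ on $B_a$ and on $(-a^2,a^2)$, with derivatives bounded by $C/(b-a)$. By \eqref{eq:sys1}, the weighted mean $\bm m(t)=\int\bv\phi\big/\int\phi$ is absolutely continuous. Put $\bw=\bv-\bm m$. Then $\|\bw(t)\|_{L^2(B_b)}^2\le CE(b)$ for a.e. $|t|<b^2$. Poincar\'e's inequality and \eqref{eq:GN} give
\begin{equation}\label{eq:X}
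\|\bw\|_{L^r(Q_b)}\le C\varepsilon,\qquad X:=\|\bw\|_{L^3(Q_b)}\le C\varepsilon^{3/5}E(b)^{1/5}.
\end{equation}
We apply \eqref{eq:inv} with $\bU=\bm m$ and test the resulting energy identity with $\eta\phi$, up to an arbitrary time. The term containing $\partial_t\bm m$ vanishes because $\int\bw\phi=\bm0$. By H\"older's inequality,
\begin{equation}\label{eq:cacc1}
E(a)+\mu(Q_a)\le\frac C{b-a}\big(X^2+\varepsilon X^2+\varepsilon^2+\varepsilon X\big)+C\int_{-b^2}^{b^2}\Big|\int\pi\,\bw\cdot\nabla\phi\Big|\,dt.
\end{equation}

The divergence of \eqref{eq:sys1} reads $\Delta\pi=\diver\bg-\diver\diver(\bw\otimes\bu)$. Define
\[
\pi_1=\Delta^{-1}\big[\diver(\bm1_{B_b}\bg)-\diver\diver(\bm1_{B_b}\bw\otimes\bu)\big],\qquad\pi_2=\pi-(\pi)_{B_b}-\pi_1.
\]
The Calder\'on--Zygmund inequality gives $\|\pi_1\|_{L^{3/2}(Q_b)}\le C\varepsilon(1+X)$. For a.e. $t$ the function $\pi_2$ is harmonic in $B_b$, so
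\[
\|\pi_2\|_{L^\infty(B_{(a+b)/2})}\le\frac C{(b-a)^3}\big(\|\nabla\pi\|_{L^1(B_b)}+\|\pi_1\|_{L^1(B_b)}\big).
\]
Since $\int\bw\cdot\nabla\phi=0$, the last term of \eqref{eq:cacc1} is at most
\[
C(b-a)^{-4}\varepsilon(1+X)\big(X+E(b)^{1/2}\big).
\]
Inserting \eqref{eq:X} and using Young's inequality, we arrive at
\[
E(a)+\mu(Q_a)\le\frac{C\varepsilon\,\big(1+E(b)^{7/10}\big)}{(b-a)^4}\le\frac12E(b)+\frac{C\varepsilon}{(b-a)^{14}}.
\]
The standard iteration lemma \cite[Lemma~6.1]{Giu} yields $E(3/2)\le C\varepsilon$. Taking $a=1$ and $b=3/2$ then gives $\mu(Q_1)\le C\varepsilon$. \qed
\end{pf}

\begin{pf}[of Proposition~\ref{prop:int}]
Fix a ball $B\Subset\Omega$, a compact set $K$ and an open set $O$ with $K\subset O\Subset(0,T)\times B$. It suffices to show that $\mu|_K$ is polar. We regard $\mu$ as a measure on $\R^4$.

\emph{Step 1: reduction to \eqref{eq:sys}.} Put
\[
p_1=\Delta^{-1}\diver\diver(\bm1_B\BT),\quad\BG=\BT-p_1\mathsf I,\quad\pi=p-p_1,\quad\bg=(\bu\cdot\nabla)\bH.
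\]
Then $\BG\in L^{r'}$, $\pi\in L^{3/2}$, $\bg\in L^q$, and \eqref{eq:sys} holds in $(0,T)\times B$. Moreover, $-\Delta\pi=\diver((\bu\cdot\nabla)\bu)$, and $(\bu\cdot\nabla)\bu\in L^\sigma(Q)$ with $\sigma=5r/8\in(1,3/2)$. Interior elliptic estimates give $\nabla\pi\in L^\sigma(O)$. Hence
\[
\Phi:=|\nabla\bv|^r+|\BG|^{r'}+|\bu|^q+|\bg|^q+|\nabla\pi|^\sigma\in L^1(O).
\]

\emph{Step 2: $\mu$ is singular in $O$.} Almost every $z_0\in O$ is a Lebesgue point, with respect to the cylinders $Q^1_\rho$, of $\nabla\bv\in L^r$, $\BG\in L^{r'}$ and $\Phi$, and has $\diver\bv(z_0)=0$. At such a point apply \eqref{eq:inv} with $\bU=\nabla\bv(z_0)(x-x_0)$ and $\BG_0=\BG(z_0)$. For the transformed system and $\lambda=1$, the number $\varepsilon$ of Lemma~\ref{lem:cacc} tends to zero with $\rho$. Thus $\mu(Q^1_\rho(z_0))/|Q^1_\rho|\to0$ for a.e. $z_0$, and $\mu$ has no absolutely continuous part in $O$.

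\emph{Step 3: a stopping time.} Fix a large $\lambda\ge1$ and write $Q_\rho=Q^\lambda_\rho$. Let $K_\lambda$ be the set of all $z\in K$ such that
\begin{equation}\label{eq:stop}
\mu(Q_\rho(z))>\lambda^r|Q_\rho|
\end{equation}
for some $\rho>0$. By Vitali's covering lemma, the restriction of $\mu$ to $K\setminus K_\lambda$ is absolutely continuous. By Step~2 it vanishes.

Any $\rho$ as in \eqref{eq:stop} satisfies $\rho\le C\lambda^{-2/5}$, and so $\lambda^{2-r}\rho^2\le C\lambda^{6/5-r}$. For large $\lambda$ we thus have $Q_{20\rho}(z)\Subset O$. For $z\in K_\lambda$ choose a radius $\rho_z$ that satisfies \eqref{eq:stop} and exceeds half the supremum of all such radii. Vitali's lemma provides countably many points $z_i$, with radii $\rho_i=\rho_{z_i}$, such that the cylinders $Q_{2\rho_i}(z_i)$ are disjoint and the cylinders $Q_{10\rho_i}(z_i)$ cover $K_\lambda$. By construction,
\begin{equation}\label{eq:vit}
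\sum_i|Q_{2\rho_i}|\le C\lambda^{-r},\qquad\mu(Q_{10\rho_i}(z_i))\le\lambda^r|Q_{10\rho_i}|.
\end{equation}
We call the index $i$ \emph{small} if $\rho_i\le\lambda^{r-13/5}$, and \emph{large} otherwise.

\emph{Step 4: the small cylinders carry little mass.} Let $i$ be small, and suppose that the mean of $\Phi$ over $Q_{2\rho_i}(z_i)$ is at most $\delta\lambda^r$ for some $\delta\le1$. Since $r/q=3/5$ and $r/\sigma=8/5$, the number $\varepsilon$ of Lemma~\ref{lem:cacc} satisfies
\[
\varepsilon\le\delta^{1/r}+\delta^{1/r'}+\rho_i\lambda^{13/5-r}\big(2\delta^{1/q}+\delta^{1/\sigma}\big)\le5\delta^{1/q}.
\]
If $\delta=\delta(r)$ is small enough, the lemma contradicts \eqref{eq:stop}. For this $\delta$, the mean of $\Phi$ therefore exceeds $\delta\lambda^r$ for every small $i$. By \eqref{eq:vit},
\begin{equation}\label{eq:small}
\sum_{i\text{ small}}\mu(Q_{10\rho_i}(z_i))\le\frac C\delta\int_{\bigcup_iQ_{2\rho_i}(z_i)}\Phi.
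\end{equation}
The right-hand side tends to zero as $\lambda\to\infty$, because the domain of integration has measure at most $C\lambda^{-r}$.

\emph{Step 5: the large cylinders have little capacity.} By \eqref{eq:vit} there are finitely many large indices. For each of them take a standard cut-off function $\psi_i$ that equals $1$ on $Q_{10\rho_i}(z_i)$ and vanishes outside $Q_{20\rho_i}(z_i)$. Let $\psi$ be their maximum. Then
\begin{align*}
\int_Q\big(\psi+|\partial_t\psi|+|\nabla\psi|^2\big)&\le C\sum_{i\text{ large}}|Q_{2\rho_i}|\big(1+\lambda^{r-2}\rho_i^{-2}+\rho_i^{-2}\big)\\
&\le C\big(\lambda^{-r}+\lambda^{16/5-2r}+\lambda^{26/5-3r}\big).
\end{align*}
All three exponents are negative because $r>9/5$. Finally, $\int_K(1-\psi)\,d\mu$ is bounded by \eqref{eq:small}. Letting $\lambda\to\infty$ shows that $\mu|_K$ is polar. \qed
\end{pf}

At a no-slip wall we cannot localise in space. For $r\ge2$ it is enough to localise in time, and this needs no pressure.

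\begin{prop}\label{prop:bdry}
Let $r\ge2$, let $\bu$ belong to the class of Definition~\ref{def:diss}, and assume \eqref{eq:wmom} with $\BT\in L^{r'}(Q;\Rs)$. Let $\mu$ be a finite non-negative measure on $\Sigma$ whose time marginal $\bar\mu$ satisfies
\begin{equation}\label{eq:gkin}
\frac d{dt}\int_\Omega\frac{|\bu|^2}2+\int_\Omega\BT:\nabla\bu+\bar\mu=0\quad\text{in }\mathcal D'(0,T).
\end{equation}
Then $\bar\mu$ is concentrated on a Borel set $Z$ with $\mathcal H^{1/2}(Z)=0$, and the restriction of $\mu$ to $(0,T)\times\partial\Omega$ is polar.
\end{prop}

\begin{pf}
In this proof $\|\cdot\|_m$ is the norm of $L^m(\Omega)$. Put
\[
\Phi(t)=1+\|\nabla\bu(t)\|_r^r+\|\BT(t)\|_{r'}^{r'}.
\]
Then $\Phi\in L^1(0,T)$, and $\|\nabla\bu\|_2^2\le C\Phi$ because $r\ge2$. There is a set $J$ of full measure on which $\bu(t)\in W^{1,r}_{0,\diver}(\Omega)$ and between any two points of which \eqref{eq:gkin} can be integrated.

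Let $t_1\in J$ and $t_2\in(t_1,T)$, and set
\[
\bU=\bu(t_1),\qquad\ell=t_2-t_1,\qquad m=\int_{t_1}^{t_2}\big(\Phi(t)+\Phi(t_1)\big)\,dt.
\]
By density, \eqref{eq:wmom} holds with $\bw=\bU$. We combine it with \eqref{eq:gkin} and use $\int_\Omega(\bu\cdot\nabla)\bU\cdot\bU=0$. For $t\in J\cap(t_1,t_2)$ this gives
\[
\tfrac12\|\bu(t)-\bU\|_2^2+\bar\mu((t_1,t))=-\int_{t_1}^t\!\int_\Omega\big[\BT:\nabla(\bu-\bU)+(\bu\cdot\nabla)\bU\cdot(\bu-\bU)\big].
\]
Let $E$ be the supremum of $\|\bu(t)-\bU\|_2^2$ over these $t$. The convective term is bounded by
\begin{align*}
\int_{t_1}^{t_2}\|\bu\|_6\|\nabla\bU\|_2\|\bu-\bU\|_3&\le CE^{1/4}\Phi(t_1)^{1/2}\int_{t_1}^{t_2}\big(\Phi+\Phi(t_1)\big)^{3/4}\\
&\le CE^{1/4}m^{5/4}\ell^{-1/4}.
\end{align*}
Absorbing $E$ by Young's inequality, we obtain
\begin{equation}\label{eq:time}
\bar\mu((t_1,t_2))\le C\int_{t_1}^{t_2}\|\BT\|_{r'}\|\nabla(\bu-\bU)\|_r+Cm^{5/3}\ell^{-1/3}.
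\end{equation}
If $t_1$ is a Lebesgue point of $\Phi$ and of $\nabla\bu\in L^r(0,T;L^r(\Omega))$, the right-hand side is $o(\ell)$. Hence $\bar\mu$ is singular.

For $j\in\mathbb N$ let $A_j$ be the closed set of all $t\in[3/j,T-3/j]$ such that
\[
\int_{t-2\tau}^{t+2\tau}\Phi\le\tau^{1/2}\quad\text{for all }\tau\le1/j.
\]
Let $t\in A_j$ and $\tau\le1/j$. Choose $t_1\in J\cap(t-2\tau,t-\tau)$ with $\Phi(t_1)\le2\tau^{-1}\int_{t-2\tau}^{t+2\tau}\Phi$, and take $t_2=t+\tau$. Then $m\le C\int_{t-2\tau}^{t+2\tau}\Phi\le C\ell^{1/2}$. Both terms in \eqref{eq:time} are therefore at most $Cm$, so that
\begin{equation}\label{eq:time2}
\bar\mu((t-\tau,t+\tau))\le C\int_{t-2\tau}^{t+2\tau}\Phi.
\end{equation}
Let $N\subset A_j$ be a compact null set. Summing \eqref{eq:time2} over a maximal $\tau$-separated subset of $N$ gives $\bar\mu(N)\le C\int_{\{\dist(\cdot,N)<2\tau\}}\Phi$, which tends to zero with $\tau$. Since $\bar\mu$ is singular, $\bar\mu(A_j)=0$.

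Thus $\bar\mu$ is concentrated on $Z=(0,T)\setminus\bigcup_jA_j$. At every $t\in Z$ we have $\limsup_{\tau\to0}\tau^{-1/2}\int_{t-2\tau}^{t+2\tau}\Phi\ge1$. For an integrable function $\Phi$, the set of such points is $\mathcal H^{1/2}$-null \cite[Sec.~2.4.3]{EG}.

Given $\varepsilon>0$, choose a compact set $Z'\subset Z$ with $\bar\mu(Z\setminus Z')\le\varepsilon$. Cover $Z'$ by finitely many intervals $I_i$ with $2I_i\Subset(0,T)$, whose lengths $\tau_i\le1$ satisfy $\sum_i\tau_i^{1/2}\le\varepsilon$. Let $\eta_i$ be a cut-off function between $I_i$ and $2I_i$, and put
\[
\psi=\max_i\ \eta_i(t)\big(1-\tau_i^{-1/2}\dist(x,\partial\Omega)\big)_+.
\]
Then $\psi=1$ on $Z'\times\partial\Omega$. Since $\Omega$ is Lipschitz, a boundary layer of width $\tau_i^{1/2}$ has volume at most $C\tau_i^{1/2}$. Hence
\[
\int_Q\big(\psi+|\partial_t\psi|+|\nabla\psi|^2\big)\le C\sum_i\tau_i\cdot\tau_i^{1/2}\cdot\tau_i^{-1}\le C\varepsilon,
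\]
which proves the last assertion. \qed
\end{pf}

\section{Retarded approximations generate conservative weak solutions}\label{sec:exist}

\begin{ass}\label{as:law}
The functions $\Scr\colon\Rs\times(0,\infty)\to\Rs$ and $\kappa\colon(0,\infty)\to\R$ are continuous. There are constants $c,C>0$ such that the following hold for all $\BA,\BB\in\Rs$ and $\vartheta>0$.
\begin{itemize}
\item \emph{(Monotonicity)} $\Scr(0,\vartheta)=0$ and $(\Scr(\BA,\vartheta)-\Scr(\BB,\vartheta)):(\BA-\BB)\ge0$.
\item \emph{(Coercivity)} $\Scr(\BA,\vartheta):\BA\ge c|\BA|^r-C$.
\item \emph{(Growth)} $|\Scr(\BA,\vartheta)|\le C(1+|\BA|^{r-1})$.
\item \emph{(Conductivity)} $c\le\kappa(\vartheta)\le C$.
\end{itemize}
\end{ass}

We decouple the equations by a time lag, as in \cite{CKN}. Fix $k\in\mathbb N$ and put $\tau_k=T/k$. For negative times set $\bu_k=\bm0$ and $\theta_k=\theta_0$. The initial values are $\bu_k(0)=\bu_0$ and $\theta_k(0)=\min\{\theta_0,c_*+k\}$. On each interval $I=((j-1)\tau_k,j\tau_k)$, $j=1,\dots,k$, we proceed as follows.

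The function $\vartheta_k=\theta_k(\cdot-\tau_k)$ is already known on $I$. Since $W^{1,r}(\Omega)\hookrightarrow L^q(\Omega)$, we can choose a bounded field $\bb_k$, with values in $C^\infty_{0,\diver}(\Omega)$, such that
\[
\|\bb_k-\bu_k(\cdot-\tau_k)\|_{L^q(I\times\Omega)}\le k^{-2}.
\]
We first solve, with the no-slip condition and in the sense of \eqref{eq:wmom},
\begin{equation}\label{eq:appu}
\partial_t\bu_k+\diver(\bu_k\otimes\bb_k)=\diver\BT_k,\qquad\BT_k=\BS_k+\BF,\qquad\BS_k=\Scr(\BD\bu_k,\vartheta_k).
\end{equation}
The transport term is linear and skew-symmetric, and $\bu_k\otimes\bb_k\in L^{r'}$ by \eqref{eq:GN}. Galerkin approximation and Minty's argument \cite[Ch.~2]{Lio} therefore give a solution in $C(\overline I;L^2_{\diver})\cap L^r(I;W^{1,r}_{0,\diver})$, which satisfies the kinetic energy equality.

Next let $w_k=\BS_k:\BD\bu_k\ge0$. Choose a bounded function $\tilde w_k\ge0$ with $\|w_k-\tilde w_k\|_{L^1(I\times\Omega)}\le k^{-2}$, and solve the linear Neumann problem
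\begin{equation}\label{eq:appt}
\partial_t\theta_k+\diver\big(\theta_k\bb_k-\kappa(\vartheta_k)\nabla\theta_k\big)=\tilde w_k
\end{equation}
in $C(\overline I;L^2)\cap L^2(I;W^{1,2})$. By the minimum principle, $\theta_k\ge c_*$.

\begin{lem}\label{lem:conv}
There are $(\BS,\bu,\theta)$, in the classes of Definition~\ref{def:diss}, such that along a subsequence
\begin{gather*}
\bu_k\rightharpoonup\bu\text{ in }L^r(0,T;W^{1,r}(\Omega)),\qquad\BS_k\rightharpoonup\BS\text{ in }L^{r'}(Q),\\
\bu_k\to\bu\text{ and }\bb_k\to\bu\text{ in }L^3(Q),\\
\theta_k\to\theta\text{ and }\vartheta_k\to\theta\text{ a.e. in }Q,\qquad\theta_k\to\theta\text{ in }L^{q_2}(Q),\quad q_2<\tfrac53,\\
\nabla\theta_k\rightharpoonup\nabla\theta\text{ in }L^{q_1}(Q),\quad q_1<\tfrac54,\qquad\nabla\log\theta_k\rightharpoonup\nabla\log\theta\text{ in }L^2(Q).
\end{gather*}
Moreover, there is a finite measure $\mu\ge0$ on $\overline Q$ such that $w_k\overset*\rightharpoonup\BS:\BD\bu+\mu$, and for every $\BA\in L^r(Q;\Rs)$,
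\begin{equation}\label{eq:minty}
\mu+(\BS-\Scr(\BA,\theta)):(\BD\bu-\BA)\ge0\quad\text{as a measure on }\overline Q.
\end{equation}
\end{lem}

\begin{pf}
The kinetic energy equality and Korn's inequality bound $\bu_k$ in $L^\infty_tL^2_x\cap L^r_tW^{1,r}_x$, $\BS_k$ in $L^{r'}$, and $w_k$ in $L^1$. Thus $\bu_k$ and $\bb_k$ are bounded in $L^q$, and $\partial_t\bu_k$ is bounded in $L^{3/2}(0,T;(W^{1,3}_{0,\diver})^*)$. Since $q>3$, the Aubin--Lions lemma gives $\bu_k\to\bu$ in $L^3(Q)$. The convergence of $\bb_k$ follows.

We test \eqref{eq:appt} with $1$ and with $\theta_k^{-\alpha}$, where $0<\alpha<1$. The transport term drops out. This bounds $\theta_k$ in $L^\infty_tL^1_x$ and $\theta_k^{(1-\alpha)/2}$ in $L^2_tW^{1,2}_x$. Interpolation, as in \cite{BFM}, bounds $\theta_k$ in $L^{q_2}$ and $\nabla\theta_k$ in $L^{q_1}$. Also, $\nabla\log\theta_k$ is bounded in $L^2$ because $\theta_k\ge c_*$. As $\frac35+\frac13<1$, the flux in \eqref{eq:appt} is bounded in $L^m(Q)$ for some $m>1$. The Aubin--Lions lemma in the form of \cite{Sim} now yields the strong convergence of $\theta_k$, and hence that of $\vartheta_k$ in $L^1(Q)$.

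Define $\mu$ by $w_k\overset*\rightharpoonup\BS:\BD\bu+\mu$. By dominated convergence, $\Scr(\BA,\vartheta_k)\to\Scr(\BA,\theta)$ in $L^{r'}(Q)$. Hence \eqref{eq:minty} is the limit of the inequality
\begin{equation}\label{eq:monk}
(\BS_k-\Scr(\BA,\vartheta_k)):(\BD\bu_k-\BA)\ge0.
\end{equation}
The choice $\BA=\BD\bu$ shows that $\mu\ge0$. \qed
\end{pf}

\begin{thm}\label{thm:exist}
Let Assumption~\ref{as:law} hold with $9/5<r<11/5$. Then the triple $(\BS,\bu,\theta)$ of Lemma~\ref{lem:conv} is a conservative weak solution of \eqref{eq:PDE}.
\end{thm}

\begin{pf}
Passing to the limit in \eqref{eq:appu} gives \eqref{eq:wmom} and $\bu(0)=\bu_0$. We add the kinetic energy equality to the integral of \eqref{eq:appt} and use $\|w_k-\tilde w_k\|_{L^1(Q)}\le1/k$. In the limit we obtain \eqref{eq:wen} with equality. Moreover,
\begin{equation}\label{eq:tempmu}
\partial_t\theta+\diver(\theta\bu-\kappa\nabla\theta)=\BS:\BD\bu+\mu\quad\text{in }\mathcal D'(Q).
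\end{equation}

\emph{Local energy balance.} Fix balls $B\Subset B'\Subset\Omega$ and define in $B'$
\begin{align*}
p_k&=\Delta^{-1}\diver\diver\big[\bm1_{B'}(\BT_k-\bu_k\otimes\bb_k)\big],\\
\bH_k(t)&=\bu_0-\bu_k(t)+\int_0^t\big[\diver(\BT_k-\bu_k\otimes\bb_k)-\nabla p_k\big].
\end{align*}
The functions $p_k$ converge weakly in $L^{3/2}$ to some $p$. The field $\bH_k(t)$ is divergence free by the choice of $p_k$. It is curl free by \eqref{eq:appu}, and therefore harmonic. It is bounded in $W^{-1,3/2}(B')$ uniformly in $k$ and $t$, hence also in $C^2(\overline B)$. Along a subsequence it converges in $\mathcal D'(B')$ for a.e. $t$. It follows that $\bH_k\to\bH$ in $L^m(0,T;C^1(\overline B))$ for all $m<\infty$, where $\bH\in L^\infty(0,T;W^{1,\infty}(B))$ is divergence free.

The field $\bv_k=\bu_k+\bH_k$ satisfies
\[
\partial_t\bv_k+\diver(\bu_k\otimes\bb_k-\BT_k)+\nabla p_k=\bm0\quad\text{in }(0,T)\times B.
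\]
For fixed $k$ all fluxes, including $p_k$, lie in $L^{r'}$. We may therefore test with cut-offs of $\bv_k$ and obtain
\[
\partial_t\frac{|\bv_k|^2}2+\diver\Big(\frac{|\bv_k|^2}2\bb_k+p_k\bv_k-\BT_k\bv_k\Big)+\BT_k:\nabla\bv_k=(\bb_k\cdot\nabla)\bH_k\cdot\bv_k.
\]
We have $\bv_k\to\bv=\bu+\bH$ in $L^3$, and
\[
\BT_k:\nabla\bv_k=w_k+\BF:\nabla\bu_k+\BT_k:\nabla\bH_k\overset*\rightharpoonup\BT:\nabla\bv+\mu.
\]
This proves \eqref{eq:lmom} and \eqref{eq:lkin}. The sum of \eqref{eq:lkin} and \eqref{eq:tempmu} is \eqref{eq:len}.

\emph{Constitutive relation.} By Proposition~\ref{prop:int}, $\mu$ is singular in $Q$. We take the absolutely continuous part of \eqref{eq:minty} for a countable dense set of constant matrices. At a.e. point of $Q$ this gives
\[
(\BS-\Scr(\BA,\theta)):(\BD\bu-\BA)\ge0\quad\text{for all }\BA\in\Rs.
\]
Choosing $\BA=\BD\bu\pm\varepsilon\BB$ and letting $\varepsilon\to0$ proves \eqref{eq:law}.

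\emph{Entropy inequality.} Let $\psi\ge0$ be as in \eqref{eq:went}, and test \eqref{eq:appt} with $\psi/\theta_k$. All terms of the resulting identity converge except for the two production terms. The term $\int_Q\kappa(\vartheta_k)|\nabla\log\theta_k|^2\psi$ is lower semicontinuous. For the other one, \eqref{eq:monk} with $\BA=\BD\bu$ gives
\[
w_k\ge\BS_k:\BD\bu+\Scr(\BD\bu,\vartheta_k):(\BD\bu_k-\BD\bu).
\]
Since $1/\theta_k\to1/\theta$ boundedly a.e., we get $\liminf_k\int_Q\tilde w_k\psi/\theta_k\ge\int_Q(\BS:\BD\bu)\psi/\theta$. This proves \eqref{eq:went}. \qed
\end{pf}

\begin{rmk}
The singularity of $\mu$ takes the place of the Lipschitz truncation that is normally used to identify the stress.
\end{rmk}

\section{Entropy equality}\label{sec:entropy}

This section concerns arbitrary conservative weak solutions. Of Assumption~\ref{as:law} we use only the bounds on $\kappa$.

\begin{thm}\label{thm:main}
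Let $9/5<r<11/5$ and let $(\BS,\bu,\theta)$ be a conservative weak solution of \eqref{eq:PDE}. Then \eqref{eq:went} holds with equality for every $\psi\in C_c^\infty([0,T)\times\Omega)$. If $r\ge2$, it holds with equality for every $\psi\in C_c^\infty([0,T)\times\overline\Omega)$.
\end{thm}

We compare the defects in the balances of different functions of the temperature. Call $h\in C^2([c_*,\infty))$ \emph{admissible} if $\theta h'(\theta)$ and $\theta^2h''(\theta)$ are bounded. For admissible $h$ and $\psi\in C_c^\infty(\Sigma)$ put
\begin{multline}\label{eq:zeta}
\langle\zeta_h,\psi\rangle=\int_Q\big[-h(\theta)(\partial_t\psi+\bu\cdot\nabla\psi)+\kappa\nabla h(\theta)\cdot\nabla\psi\big]\\
+\int_Q\big[h''(\theta)\kappa|\nabla\theta|^2-h'(\theta)\BS:\BD\bu\big]\psi.
\end{multline}
The map $h\mapsto\zeta_h$ is linear. The entropy inequality says that $\zeta:=\zeta_{\log}$ is a non-negative measure on $\Sigma$.

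The function $h(\theta)=\theta$ is not admissible, but \eqref{eq:zeta} still makes sense for it because $\theta\bu$ and $\nabla\theta$ are integrable. We denote the resulting distribution on $\Sigma$ by $\mu$. It is the defect in the temperature equation \eqref{eq:temp}.

\begin{lem}\label{lem:ren}
If $h$ is admissible and $h'\ge0$, then $\zeta_h\ge0$. For $M>0$ and $h_M(\theta)=M\log(1+\theta/M)$ we have
\begin{equation}\label{eq:dom}
0\le\frac{Mc_*}{M+c_*}\,\zeta\le\zeta_{h_M}\le\mu.
\end{equation}
\end{lem}

\begin{pf}
Put $R=\kappa|\nabla s|^2+\BS:\BD\bu/\theta-\bu\cdot\nabla s\in L^1(Q)$, and let a superscript $\varepsilon$ denote mollification in time. For $t$ at a distance greater than $\varepsilon$ from $0$ and $T$, \eqref{eq:went} gives
\begin{equation}\label{eq:moll}
\int_\Omega\big[\partial_ts^\varepsilon\,\xi+(\kappa\nabla s)^\varepsilon\cdot\nabla\xi-R^\varepsilon\xi\big]\ge0
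\end{equation}
for all non-negative $\xi\in C^\infty(\overline\Omega)$. By approximation, \eqref{eq:moll} extends to non-negative $\xi\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$.

The function $\varphi=h\circ\exp$ has bounded first and second derivatives on $[\log c_*,\infty)$, and $\varphi'\ge0$. We take $\xi=\varphi'(s^\varepsilon)\psi$ with $0\le\psi\in C_c^\infty(\Sigma)$ and integrate in time. Along a subsequence, $\varphi'(s^\varepsilon)\psi\to\varphi'(s)\psi$ in $L^2(0,T;W^{1,2}(\Omega))$ and boundedly a.e. Therefore
\[
\int_Q\big[-\varphi(s)\partial_t\psi+\kappa\nabla s\cdot\nabla(\varphi'(s)\psi)-R\varphi'(s)\psi\big]\ge0.
\]
Since $\varphi'(s)=\theta h'(\theta)$ and $\varphi''(s)-\varphi'(s)=\theta^2h''(\theta)$, the left-hand side equals $\langle\zeta_h,\psi\rangle$. This proves the first claim.

By linearity, $h_1'\le h_2'$ implies $\zeta_{h_1}\le\zeta_{h_2}$ for admissible $h_1,h_2$. The derivative $h_M'(\theta)=M/(M+\theta)$ is at least $\frac{Mc_*}{M+c_*}\cdot\frac1\theta$, which gives the middle inequality in \eqref{eq:dom}. It also increases with $M$, and so does $\zeta_{h_M}$. As $M\to\infty$ we have $h_M(\theta)\uparrow\theta$ and $h_M'\uparrow1$. Dominated convergence in \eqref{eq:zeta} yields
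\begin{equation}\label{eq:limM}
\zeta_{h_M}+\frac{M\kappa|\nabla\theta|^2}{(M+\theta)^2}\to\mu\quad\text{as distributions on }\Sigma.
\end{equation}
The second summand is non-negative, and the last inequality in \eqref{eq:dom} follows. \qed
\end{pf}

\begin{pf}[of Theorem~\ref{thm:main}]
Let $\Sigma_r=\Sigma$ if $r\ge2$, and $\Sigma_r=Q$ if $r<2$.

\emph{Step 1: $\mu|_{\Sigma_r}$ is polar.} By Lemma~\ref{lem:ren}, $\mu$ is a non-negative measure. We test it with functions of time alone and use the equality in \eqref{eq:wen}. This shows that its time marginal satisfies \eqref{eq:gkin}. In particular, $\mu$ is finite. By definition $\mu$ satisfies \eqref{eq:tempmu}, and subtracting this from \eqref{eq:len} gives \eqref{eq:lkin}. Propositions~\ref{prop:int} and~\ref{prop:bdry} now apply.

\emph{Step 2: $\zeta(\Sigma_r)=0$.} Fix $M>0$ and consider the admissible function
\[
\beta(\theta)=\log\theta-\frac{h_M(\theta)}M=\log\frac{M\theta}{M+\theta}.
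\]
It is \emph{bounded} on $[c_*,\infty)$ and satisfies $0\le\beta'\le1/\theta$. Lemma~\ref{lem:ren} and \eqref{eq:dom}, used with $c_*$ in place of $M$, give
\[
0\le\zeta_\beta\le\zeta\le\frac2{c_*}\,\mu.
\]
Let $\psi_n$ be functions as in Definition~\ref{def:polar} for the measure $\mu|_{\Sigma_r}$ and $\varepsilon=1/n$. Formula \eqref{eq:zeta} extends to Lipschitz test functions by mollification. Since $\beta$ is bounded,
\begin{align*}
\int_\Sigma\psi_n\,d\zeta_\beta\le{}&C_M\|\partial_t\psi_n\|_{L^1(Q)}+C_M\big(\|\bu\|_{L^2(Q)}+\|\nabla s\|_{L^2(Q)}\big)\|\nabla\psi_n\|_{L^2(Q)}\\
&+C_M\int_Q\big(|\nabla s|^2+|\BS:\BD\bu|\big)\psi_n.
\end{align*}
The right-hand side tends to zero; for the last term we use that $0\le\psi_n\le1$ and $\psi_n\to0$ in measure. Consequently,
\[
\zeta_\beta(\Sigma_r)\le\int_\Sigma\psi_n\,d\zeta_\beta+\frac2{c_*}\int_{\Sigma_r}(1-\psi_n)\,d\mu\to0.
\]
By linearity and \eqref{eq:dom},
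\[
\zeta(\Sigma_r)=\zeta_\beta(\Sigma_r)+\frac1M\zeta_{h_M}(\Sigma_r)\le\frac{\mu(\Sigma)}M.
\]
As $M$ is arbitrary, $\zeta(\Sigma_r)=0$.

\emph{Step 3: the initial time.} The difference of the two sides of \eqref{eq:went} is a non-negative measure on $[0,T)\times\overline\Omega$ that extends $\zeta$. It remains to show that it does not charge $\{t=0\}$.

Since $\theta\ge c_*$ and $\theta\in L^\infty(0,T;L^1(\Omega))$, the averages $\delta^{-1}\int_0^\delta s\,dt$ are bounded in $L^2(\Omega)$. Let $s_+$ be a weak limit as $\delta\to0$. The test functions $(1-t/\delta)_+\xi(x)$ show that the part of the measure on $\{t=0\}$ is $(s_+-\log\theta_0)\,dx$. Hence $s_+\ge\log\theta_0$.

On the other hand, $\liminf_{t\to0}\|\bu(t)\|_{L^2}\ge\|\bu_0\|_{L^2}$ by weak continuity. Convexity of the exponential function and \eqref{eq:wen} then give
\[
\int_\Omega e^{s_+}\le\limsup_{\delta\to0}\frac1\delta\int_0^\delta\!\!\int_\Omega\theta\le\int_\Omega\theta_0.
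\]
Therefore $s_+=\log\theta_0$, and the proof is complete. \qed
\end{pf}

The same argument gives all renormalised balances and a formula for the anomalous dissipation in terms of the temperature alone.

\begin{cor}\label{cor:ren}
Let $(\BS,\bu,\theta)$ be a conservative weak solution. Then, for every admissible $h$,
\begin{equation}\label{eq:ren}
\partial_th(\theta)+\diver\big(h(\theta)\bu-\kappa\nabla h(\theta)\big)=h'(\theta)\,\BS:\BD\bu-h''(\theta)\kappa|\nabla\theta|^2
\end{equation}
in $\mathcal D'(Q)$, and in the same sense
\begin{equation}\label{eq:formula}
\mu=\lim_{M\to\infty}\frac{M\kappa|\nabla\theta|^2}{(M+\theta)^2}.
\end{equation}
If $r\ge2$, both identities hold up to the boundary, with test functions in $C_c^\infty(\Sigma)$. If, in addition, $\nabla\sqrt\theta\in L^2(Q)$, for instance if $\theta$ is bounded, then $\mu=0$. In that case \eqref{eq:temp} holds weakly and the kinetic energy equality holds in $\mathcal D'(0,T)$.
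\end{cor}

\begin{pf}
If $|h'|\le L/\theta$, then $-L\zeta\le\zeta_h\le L\zeta$ by Lemma~\ref{lem:ren}. Hence $\zeta_h=0$ on $\Sigma_r$, which is \eqref{eq:ren}. Formula \eqref{eq:formula} now follows from \eqref{eq:limM}. The expression in \eqref{eq:formula} tends to zero pointwise and is bounded by $\kappa|\nabla\theta|^2/\theta$. The last assertion follows by dominated convergence and \eqref{eq:gkin}. \qed
\end{pf}

\begin{rmk}
The interior part of the proof is local and does not use the boundary conditions. It thus applies to solutions with Navier slip, as in \cite{BFM,BMR}, or with a prescribed boundary temperature. One needs only the integrability of Definition~\ref{def:diss}, the lower bound on $\theta$, the entropy inequality and \eqref{eq:lmom}--\eqref{eq:len}, all in the interior. In a periodic box there is no boundary, and the entropy equality holds everywhere in the whole range $9/5<r<11/5$.
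\end{rmk}

\begin{rmk}
Three questions are not answered here. We do not prove that $\mu=0$: the a priori estimates give $\nabla\theta^\alpha\in L^2(Q)$ for all $\alpha<1/2$, just short of the criterion in Corollary~\ref{cor:ren}. For $9/5<r<2$ we do not exclude an entropy defect on a no-slip wall. For $r\le9/5$ the energy flux is no longer compact, and our construction does not yield a local energy balance.
\end{rmk}

\begin{thebibliography}{99}
\small

\bibitem{ABK22} A. Abbatiello, M. Bul\'i\v cek, P. Kaplick\'y, On solutions for a generalized Navier--Stokes--Fourier system fulfilling the entropy equality, Philos. Trans. Roy. Soc. A 380 (2022).

\bibitem{ABK26} A. Abbatiello, M. Bul\'i\v cek, P. Kaplick\'y, On the stability of solutions to non-Newtonian Navier--Stokes--Fourier-like systems in the supercritical case, arXiv:2601.16868.

\bibitem{BFM} M. Bul\'i\v cek, E. Feireisl, J. M\'alek, A Navier--Stokes--Fourier system for incompressible fluids with temperature dependent material coefficients, Nonlinear Anal. Real World Appl. 10 (2009) 992--1015.

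\bibitem{BMR} M. Bul\'i\v cek, J. M\'alek, K. R. Rajagopal, Mathematical analysis of unsteady flows of fluids with pressure, shear-rate, and temperature dependent material moduli that slip at solid boundaries, SIAM J. Math. Anal. 41 (2009) 665--707.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982) 771--831.

\bibitem{Con00} L. Consiglieri, Weak solutions for a class of non-Newtonian fluids with energy transfer, J. Math. Fluid Mech. 2 (2000) 267--293.

\bibitem{Con09} L. Consiglieri, Partial regularity for the Navier--Stokes--Fourier system, arXiv:0910.4654.

\bibitem{CDG} F. Crispo, A. P. Di Feola, C. R. Grisanti, Estimates of a possible gap related to the energy equality for a class of non-Newtonian fluids, arXiv:2510.05990.

\bibitem{DMOP} G. Dal Maso, F. Murat, L. Orsina, A. Prignet, Renormalized solutions of elliptic equations with general measure data, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999) 741--808.

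\bibitem{DDI} L. De Rosa, T. D. Drivas, M. Inversi, On the support of anomalous dissipation measures, J. Math. Fluid Mech. 26 (2024).

\bibitem{DR} J. Duchon, R. Robert, Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations, Nonlinearity 13 (2000) 249--255.

\bibitem{EG} L. C. Evans, R. F. Gariepy, Measure Theory and Fine Properties of Functions, CRC Press, 1992.

\bibitem{FM} E. Feireisl, J. M\'alek, On the Navier--Stokes equations with temperature-dependent transport coefficients, Differ. Equ. Nonlinear Mech. (2006), Art. ID 90616.

\bibitem{GP} P. A. Gazca-Orozco, V. Patel, Weak-strong uniqueness for heat conducting non-Newtonian incompressible fluids, Nonlinear Anal. Real World Appl. 68 (2022).

\bibitem{Giu} E. Giusti, Direct Methods in the Calculus of Variations, World Scientific, 2003.

\bibitem{KL} J. Kinnunen, J. L. Lewis, Higher integrability for parabolic systems of $p$-Laplacian type, Duke Math. J. 102 (2000) 253--271.

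\bibitem{LS} T. M. Leslie, R. Shvydkoy, The energy measure for the Euler and Navier--Stokes equations, Arch. Ration. Mech. Anal. 230 (2018) 459--492.

\bibitem{Lio} J.-L. Lions, Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires, Dunod, 1969.

\bibitem{MT} P. Maremonti, A. Tartaglione, Existence of a weak solution to the Navier--Stokes equations enjoying the energy equality, arXiv:2610.35517.

\bibitem{Nau} J. Naumann, On the existence of weak solutions to the equations of non-stationary motion of heat-conducting incompressible viscous fluids, Math. Methods Appl. Sci. 29 (2006) 1883--1906.

\bibitem{Pet} F. Petitta, Renormalized solutions of nonlinear parabolic equations with general measure data, Ann. Mat. Pura Appl. 187 (2008) 563--604.

\bibitem{Sch} V. Scheffer, Turbulence and Hausdorff dimension, in: Turbulence and Navier--Stokes Equations, Lecture Notes in Math. 565, Springer, 1976, 174--183.

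\bibitem{Sim} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987) 65--96.

\bibitem{Wolf} J. Wolf, Existence of weak solutions to the equations of non-stationary motion of non-Newtonian fluids with shear rate dependent viscosity, J. Math. Fluid Mech. 9 (2007) 104--138.

\end{thebibliography}

\end{document}
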